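\documentclass[oneside,11pt,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage[numbers]{natbib}
\usepackage{hyperref}

\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\theoremstyle{plain}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{corollary}[definition]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[definition]{Remark}
\numberwithin{equation}{section}

\def\MM{\mathcal{M}}
\def\XX{\mathcal{X}}
\def\EE{\mathcal{E}}
\def\JJ{\mathfrak{I}}
\def\id{\mathrm{id}}
\def\supp{\mathrm{supp}}
\def\conv{\mathrm{conv}}

\begin{document}

\title[Curtain transports by exchange of mass]{A short proof of the convex hull theorem for curtain martingale transports}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
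Cox and Vidmar showed that, when the first marginal is finitely supported, the conditional expectations of a concave function under martingale transports fill a polytope spanned by the curtain transports. We prove this theorem in full by an induction on the number of atoms, whose step is one explicit exchange of mass. The proof needs no variational lemma, no weak compactness, no approximation and no theory of shadows. As an application, the associated non-linear martingale optimal transport (MOT) problems have an optimizer that does not depend on the non-linearity.
\end{abstract}

\maketitle

\section{Introduction}
The subject of this note is the main structural theorem of \citet[Theorem~2.24]{CV}, which reduces a class of non-linear martingale optimal transport (MOT) problems on the line to optimization over a polytope. We derive it from the intermediate value theorem, Jensen's inequality and separation in $\mathbb{R}^n$. Some conventions are needed to describe it.

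\smallskip

\noindent
{\bf General notation.} Throughout, $\JJ$ is a non-empty open interval of $\mathbb{R}$. A \emph{measure} is a finite nonnegative Borel measure on $\JJ$ with finite first moment; when convenient it is regarded as a measure on $\mathbb{R}$. The integral of $f$ against $\mu$ is written $\mu[f]$, so a non-zero $\mu$ has barycentre $\mu[\id]/\mu[1]$. The relation $\mu\leq\lambda$ is meant setwise, and
$$\mu\sim\rho\quad\text{means}\quad \mu[1]=\rho[1]\ \text{ and }\ \mu[\id]=\rho[\id].$$

\subsection{Motivation: non-linear MOT}
Let $\lambda_1=\sum_{i=1}^np_i\delta_{a_i}$ and $\lambda_2$ be probabilities in convex order, and let $\MM$ be the set of martingale transports between them. For $\nu\in\MM$ write $\nu_i$ for the conditional law of the second coordinate when the first equals $a_i$. Given a convex $\gamma\in L^1(\lambda_2)$ and a concave $\phi:[0,\infty)\to\mathbb{R}$, consider
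\begin{equation}\label{eq:problem}
\max_{\nu\in\MM}J(\nu),\qquad J(\nu):=\sum_{i=1}^np_i\,\phi\big(\nu_i[\gamma]-\gamma(a_i)\big).
\end{equation}
With $\phi=\sqrt{\cdot}$ and $\gamma$ a positive multiple of $-\ln$, this is the upper price bound for VIX futures of \citet{GMN}.

The objective sees $\nu$ only through the vector $(\nu_1[f],\ldots,\nu_n[f])$, where $f=-\gamma$ is concave. The theorem of \cite{CV}, restated as Theorem~\ref{theorem:main} below, says that the set $\XX$ of these vectors is compact, and is the convex hull of the vectors produced by curtain transports. The approximation and duality results of \cite[Section~3]{CV} are a separate matter and are not treated here.

\subsection{Earlier arguments}
The proof in \cite{CV} starts from a maximizer of a linear functional on $\XX$, which exists by weak compactness of $\MM$. The variational lemma of \citet[Lemma~1.11]{BJ} and a Lagrangian argument show that it comes from a curtain transport \cite[Propositions~2.3 and~2.18]{CV}. A classification shows that there are only finitely many curtain transports \cite[Proposition~2.10]{CV}. Two limiting arguments then deal with ties among the coefficients of the functional and with $f$ that is not strictly concave.

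A second proof can be assembled from the theory of shadows. The shadow of $\mu$ in $\lambda$ is the least measure, in the convex order, among those $\eta\leq\lambda$ that dominate $\mu$ in that order. \citet{BJ} proved that shadows exist and are associative \cite[Theorem~4.8]{BJ}. \citet{BHN} gave simpler proofs, based on potential functions and several lemmas on convex envelopes. From associativity, a summation by parts identifies a maximizer of each linear functional on $\XX$; a recent instance of this step is in \citet[proof of Proposition~2.2]{Mis}. On this route the work lies in the existence and associativity theorems.

\subsection{Overview of results}
We start from an arbitrary transport and improve it. The mass sent out of one chosen atom is replaced by a block of consecutive quantiles of $\lambda_2$. The other atoms give up mass inside the block and receive mass outside it. The key point (Lemma~\ref{lemma:exchange}) is that an explicit formula does this so that \emph{each} of the other conditional laws keeps its mean and becomes more spread out. If the chosen atom has the largest weight in a given linear functional, the value of the functional therefore does not decrease. We discard that atom and repeat. A single induction (Proposition~\ref{proposition:greedy}) thus constructs the curtain transports and proves their optimality, with no special treatment of ties or of affine pieces of $f$.

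Several of the ingredients are known. The block of quantiles is the shadow of one atom \cite[Example~4.7]{BJ}. Removing such blocks in turn is the construction of \cite[Lemma~2.8]{BJ} and \cite[Proposition~2.10]{CV}; \citet{CS} use similar nested intervals in information design. That mass outside an interval dominates mass inside it in the convex order is \cite[Examples~2.4 and~2.5]{BJ}, and our exchange is a global form of the three-point rerouting behind the monotone transports of \cite{BJ}. Sorting the weights and then choosing greedily follows \citet{Edm}. What we contribute is the use of the atom-by-atom exchange in place of both the variational lemma and the associativity theorem.

\subsection{Structure of the paper}
Section~\ref{section:exchange} contains the whole proof. Section~\ref{section:application}, on which the proof does not depend, draws a further consequence for \eqref{eq:problem}.

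\section{Exchanging mass between measures}\label{section:exchange}
We first work with decompositions of a single measure, and return to martingale transports at the end of the section.

\begin{definition}\label{definition:connected}
A measure $\sigma\leq\lambda$ is a \emph{connected part} of the measure $\lambda$ if there are $-\infty\leq l\leq r\leq\infty$ such that $\sigma$ is carried by $[l,r]$ and $\lambda-\sigma$ does not charge $(l,r)$.
\end{definition}

The following fact is standard; see \cite[Example~4.7]{BJ} and \cite[Remark~2.2]{CV}.

\begin{lemma}\label{lemma:window}
If $0\neq\mu\leq\lambda$, then $\lambda$ has a connected part $\sigma\sim\mu$.
\end{lemma}
\begin{proof}
Put $m:=\lambda[1]$ and $p:=\mu[1]$. Let $Q:(0,m)\to\JJ$ and $R:(0,p)\to\JJ$ be the quantile functions of $\lambda$ and $\mu$. The distribution functions satisfy $F_\lambda-(m-p)\leq F_\mu\leq F_\lambda$, so $Q(t)\leq R(t)\leq Q(t+m-p)$ for $t\in(0,p)$. By the intermediate value theorem there is a $c\in[0,m-p]$ with
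$$\int_c^{c+p}Q(t)\,dt=\int_0^pR(t)\,dt=\mu[\id].$$
Let $\sigma$ be the image under $Q$ of Lebesgue measure on $(c,c+p)$. Then $\sigma\sim\mu$. Since $Q$ is nondecreasing, Definition~\ref{definition:connected} holds with $l$ and $r$ the infimum and supremum of $Q$ on $(c,c+p)$.
\end{proof}

Here is the exchange on which the proof rests.

\begin{lemma}\label{lemma:exchange}
Let $\lambda=\mu_1+\cdots+\mu_n$ be a sum of $n\geq2$ measures, and let $\sigma\sim\mu_1$ be a connected part of $\lambda$. Then there are measures $\mu_2',\ldots,\mu_n'$ with sum $\lambda-\sigma$ such that, for each $j\geq 2$,
$$\mu_j'\sim\mu_j\quad\text{and}\quad\mu_j'[f]\leq\mu_j[f]\ \text{ for all concave }f\in L^1(\lambda).$$
\end{lemma}
\begin{proof}
Let $\mu_1-\sigma=\alpha-\beta$ be the Jordan decomposition. Thus $\alpha$ is the mass that $\mu_1$ releases and $\beta$ the mass that it acquires. These two measures are mutually singular, and
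$$\alpha\sim\beta,\qquad\alpha\leq\lambda-\sigma,\qquad\beta\leq\sigma,\qquad\beta\leq\lambda-\mu_1.$$
In particular, with $l,r$ as in Definition~\ref{definition:connected}, $\beta$ is carried by $[l,r]$ and $\alpha$ does not charge $(l,r)$. If $\alpha=\beta=0$, take $\mu_j':=\mu_j$.

Otherwise let $z\in[l,r]$ be the common barycentre of $\alpha$ and $\beta$. Then $\alpha(\{z\})=0$: this is clear if $l<z<r$, while if $z\in\{l,r\}$ then $\beta$ is concentrated at $z$, and $\alpha$ is singular to $\beta$. Hence $\alpha$ charges both $(-\infty,z)$ and $(z,\infty)$. Let $\alpha_-$ and $\alpha_+$ be its restrictions to these half-lines, normalized to be probabilities, and let $u<v$ be their barycentres. As $\alpha$ does not charge $(l,r)$, we have $u\leq l$ and $r\leq v$. So for $y\in[l,r]$,
$$K_y:=\frac{v-y}{v-u}\,\alpha_-+\frac{y-u}{v-u}\,\alpha_+$$
is a probability with barycentre $y$. For a measure $\eta\leq\beta$ put $\eta K:=\int K_y\,\eta(dy)$. Then, using Jensen's inequality,
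\begin{equation}\label{eq:jensen}
\eta K\sim\eta\quad\text{and}\quad(\eta K)[f]\leq\eta[f]\ \text{ for all concave }f\in L^1(\lambda).
\end{equation}
Since $u\neq v$, a linear combination of $\alpha_-$ and $\alpha_+$ is determined by its mass and first moment. Thus $\beta K\sim\beta\sim\alpha$ gives $\beta K=\alpha$.

Finally, let $w:\JJ\to[0,1]$ be a density of $\beta$ with respect to $\lambda-\mu_1$, and put $\beta_j:=w\cdot\mu_j$ for $j\geq2$. Then $\beta_j\leq\mu_j$ and $\beta_2+\cdots+\beta_n=\beta$. The measures
$$\mu_j':=\mu_j-\beta_j+\beta_jK,\qquad j\geq2,$$
have sum $\lambda-\mu_1-\beta+\alpha=\lambda-\sigma$, and \eqref{eq:jensen} gives the remaining claims.
\end{proof}

\begin{definition}
A tuple of measures $(\rho_1,\ldots,\rho_n)$ is a \emph{redistribution} of $(\mu_1,\ldots,\mu_n)$ if the two tuples have the same sum and $\rho_i\sim\mu_i$ for every $i$.
\end{definition}

\begin{proposition}\label{proposition:greedy}
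Every tuple $(\mu_1,\ldots,\mu_n)$ of non-zero measures, with sum $\lambda$, has a redistribution $(\sigma_1,\ldots,\sigma_n)$ with the following properties.
\begin{enumerate}[(i)]
\item\label{greedy:i} For each $i$, $\sigma_i$ is a connected part of $\sigma_i+\cdots+\sigma_n$.
\item\label{greedy:ii} For every redistribution $(\rho_1,\ldots,\rho_n)$ of the tuple, every concave $f\in L^1(\lambda)$ and all real $b_1\geq\cdots\geq b_n$,
$$\sum_{i=1}^nb_i\rho_i[f]\leq\sum_{i=1}^nb_i\sigma_i[f].$$
\end{enumerate}
\end{proposition}
\begin{proof}
We use induction on $n$. For $n=1$ take $\sigma_1:=\lambda$. For $n\geq2$, Lemma~\ref{lemma:window} gives a connected part $\sigma_1\sim\mu_1$ of $\lambda$, and Lemma~\ref{lemma:exchange} gives $(\mu_2',\ldots,\mu_n')$ with sum $\lambda-\sigma_1$. Applying the induction hypothesis to this shorter tuple, we obtain $(\sigma_2,\ldots,\sigma_n)$. Then $(\sigma_1,\ldots,\sigma_n)$ is a redistribution satisfying \ref{greedy:i}.

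In \ref{greedy:ii}, subtracting $b_1$ from all the $b_i$ lowers both sides by $b_1\lambda[f]$, so we may assume $b_1=0$. Since $\sigma_1\sim\rho_1$, Lemma~\ref{lemma:exchange} applies to $\lambda=\rho_1+\cdots+\rho_n$ with the same connected part $\sigma_1$. It yields a redistribution $(\rho_2',\ldots,\rho_n')$ of $(\mu_2',\ldots,\mu_n')$ with $\rho_j'[f]\leq\rho_j[f]$. Therefore
$$\sum_{j=2}^nb_j\rho_j[f]\leq\sum_{j=2}^nb_j\rho_j'[f]\leq\sum_{j=2}^nb_j\sigma_j[f],$$
first because $b_j\leq0$ and then by the induction hypothesis.
\end{proof}

It remains to translate this into the language of transports. The next definition is that of \cite[Definitions~2.6 and~2.8]{CV}.

\begin{definition}\label{definition:curtain}
Let $\lambda_1,\lambda_2$ be probabilities on $\JJ$ with finite means.
\begin{enumerate}[(1)]
\item They are \emph{in convex order} if $\lambda_1[g]\leq\lambda_2[g]$ whenever $g:\JJ\to\mathbb{R}$ is convex.
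\item A \emph{martingale transport} of $\lambda_1$ to $\lambda_2$ is the law of a pair $(X_1,X_2)$ that has marginals $\lambda_1,\lambda_2$ and satisfies $\mathsf{E}[X_2\vert X_1]=X_1$ a.s.
\item A martingale transport is a \emph{curtain transport} if it is carried by a Borel set $\Gamma\subset\JJ^2$ whose sections $\Gamma_x:=\{y:(x,y)\in\Gamma\}$ have this property: there are no $x\neq x'$ such that each of $\Gamma_x$, $\Gamma_{x'}$ contains a point lying strictly between two points of the other.
\end{enumerate}
\end{definition}

We can now prove \cite[Theorem~2.24]{CV}.

\begin{theorem}\label{theorem:main}
Let $\lambda_1,\lambda_2$ be probabilities on $\JJ$ in convex order, the support of $\lambda_1$ consisting of $n$ distinct points $a_1,\ldots,a_n$. Let $f:\JJ\to\mathbb{R}$ be concave with $\lambda_2[f^-]<\infty$. For $\nu$ in the set $\MM$ of martingale transports of $\lambda_1$ to $\lambda_2$, put $\nu_i:=\nu(X_2\in\cdot\,\vert X_1=a_i)$ and $x(\nu):=(\nu_1[f],\ldots,\nu_n[f])$. Define
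$$\XX:=\{x(\nu):\nu\in\MM\},\qquad\EE:=\{x(\nu):\nu\in\MM\text{ is a curtain transport}\}.$$
Then $\XX$ is a compact convex subset of $\mathbb{R}^n$, and $\XX=\conv(\EE)$.
\end{theorem}
\begin{remark}\label{remark:strassen}
By the theorem of \citet{Str}, two probabilities in convex order admit a martingale transport, so $\MM\neq\emptyset$. The proof below does not depend on this, since the assertion would be trivial for empty $\MM$.
\end{remark}
\begin{proof}
As $f$ lies below an affine function, $f\in L^1(\lambda_2)$. Put $p_i:=\lambda_1(\{a_i\})>0$. The members of $\MM$ are exactly the measures $\nu=\sum_i\delta_{a_i}\times\rho_i$ with $\sum_i\rho_i=\lambda_2$ and $\rho_i\sim p_i\delta_{a_i}$; here $\rho_i=p_i\nu_i$. So $\MM$ is identified with the set of redistributions of any one of its members. It is convex and $\nu\mapsto x(\nu)$ is affine, whence $\XX$ is convex.

For each ordering $\tau$ of $\{1,\ldots,n\}$, apply Proposition~\ref{proposition:greedy} with the indices listed in that order, and call the resulting transport $\pi^\tau\in\MM$. If $i$ precedes $j$ in $\tau$, then by \ref{greedy:i} there are $l\leq r$ with $\supp(\pi_i^\tau)\subset[l,r]$ and $\supp(\pi_j^\tau)\cap(l,r)=\emptyset$. No point of the second support can then lie strictly between two points of the first. Hence $\pi^\tau$ is a curtain transport, with $\Gamma:=\bigcup_i\{a_i\}\times\supp(\pi_i^\tau)$. The convex hull $P$ of the finitely many points $x(\pi^\tau)$ is thus a compact set with
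$$P\subset\conv(\EE)\subset\XX.$$

Given $c\in\mathbb{R}^n$, choose $\tau$ so that the numbers $b_i:=c_i/p_i$ are listed in nonincreasing order. Then \ref{greedy:ii} says that $\langle c,x(\nu)\rangle\leq\langle c,x(\pi^\tau)\rangle$ for all $\nu\in\MM$. So no point of $\XX$ can be strictly separated from the compact convex set $P$ by a hyperplane. Therefore $\XX\subset P$, and the three sets coincide.
\end{proof}

\begin{remark}\label{remark:list}
The transports $\pi^\tau$, of which there are at most $n!$, do not depend on $f$, and every point of $\XX$ is realized by a mixture of them. This is what the reduction to a finite-dimensional problem in \cite[Meta-corollary~2.29]{CV} requires. We did not need to know that every curtain transport is one of the $\pi^\tau$.
\end{remark}

\section{An application to non-linear martingale transport optimization}\label{section:application}
We return to \eqref{eq:problem}. Let $\lambda_1,\lambda_2$ be as in Theorem~\ref{theorem:main}, and let $\gamma:\JJ\to\mathbb{R}$ be convex with $\lambda_2[\gamma^+]<\infty$. For $\nu\in\MM$ put $z_i(\nu):=\nu_i[\gamma]-\gamma(a_i)$, which is nonnegative by Jensen's inequality.

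In Proposition~\ref{proposition:greedy} the maximizer depends on the weights only through their order. This lets us use the argument familiar from the lexicographically optimal bases of \citet{Fuj}; see also \citet{Bach}.

\begin{corollary}\label{corollary:universal}
Some mixture $\hat\nu$ of the curtain transports $\pi^\tau$ minimizes $\sum_ip_iz_i(\nu)^2$ over $\nu\in\MM$. This $\hat\nu$ solves \eqref{eq:problem} for every concave $\phi:[0,\infty)\to\mathbb{R}$.
\end{corollary}
\begin{remark}
For $n=2$, the existence of an optimizer independent of $\phi$ can be read off the explicit solution in \cite[Subsection~3.2]{CV}.
\end{remark}
\begin{proof}
The first claim follows from Theorem~\ref{theorem:main} with $f=-\gamma$, and Remarks~\ref{remark:strassen} and~\ref{remark:list}. Write $\hat z_i:=z_i(\hat\nu)$, relabel the atoms so that $\hat z_1\geq\cdots\geq\hat z_n$, and let $\pi$ be the transport $\pi^\tau$ for the order $1,\ldots,n$. Put $T_k(\nu):=\sum_{i\leq k}p_i(z_i(\nu)-\hat z_i)$. Since $T_n=0$ on $\MM$, summation by parts gives, for $b\in\mathbb{R}^n$,
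\begin{equation}\label{eq:abel}
\sum_{i=1}^nb_ip_i(z_i(\nu)-\hat z_i)=\sum_{k=1}^{n-1}(b_k-b_{k+1})T_k(\nu).
\end{equation}
By Proposition~\ref{proposition:greedy}\ref{greedy:ii} with weights $(1,\ldots,1,0,\ldots,0)$, $\pi$ minimizes each $T_k$ over $\MM$. In particular $T_k(\pi)\leq T_k(\hat\nu)=0$. On the other hand, differentiating the quadratic objective at $\hat\nu$ along the segment towards $\pi$ shows that \eqref{eq:abel} is nonnegative for $b=\hat z$ and $\nu=\pi$. Hence, whenever $\hat z_k>\hat z_{k+1}$, we have $T_k(\pi)=0$ and so $T_k\geq0$ on $\MM$.

Now fix $\phi$ and $\nu\in\MM$. Only finitely many values of $\phi$ enter $J(\nu)$ and $J(\hat\nu)$, so by interpolation we may take $\phi$ to be concave and piecewise affine on $\mathbb{R}$. Let $b_i$ be its right derivative at $\hat z_i$. Then $b_k\leq b_{k+1}$, with equality if $\hat z_k=\hat z_{k+1}$, so every term on the right of \eqref{eq:abel} is nonpositive. By concavity, $J(\nu)-J(\hat\nu)$ is at most the left side of \eqref{eq:abel}. Thus $J(\nu)\leq J(\hat\nu)$.
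\end{proof}

\end{document}
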